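# The exchange-driven growth model: a short proof of convergence to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the exchange-driven growth model, clusters trade monomers one at a time. Schlichting proved that, under detailed balance, a solution whose mass is at most a critical value converges strongly to the equilibrium of the same mass. Any other solution converges weakly to the critical equilibrium.

This note gives a short, self-contained proof. The dissipation of free energy and one explicit test function yield a sequence of times at which the solution is almost balanced in the mass-weighted norm. A linear identity then selects the limit in all regimes at once. No finite approximation, invariance principle, comparison principle or logarithmic Sobolev inequality is used. The regularity assumptions on the kernel are dropped, and kernels of linear growth are admitted.

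## 1. Introduction

### 1.1. Model

Let $X_k$ denote a cluster of $k\ge1$ monomers and $X_0$ an empty site. Exchange-driven growth [BK03, Ese18] is the reaction network
$$
X_k+X_{l-1}\longrightarrow X_{k-1}+X_l\quad\text{at rate }K(k,l-1),\qquad k,l\ge1 .
$$
For concentrations $c=(c_k)_{k\ge0}$, the flux through this reaction and the net flux from size $k-1$ to size $k$ are
$$
j_{kl}[c]=K(k,l-1)\,c_kc_{l-1},\qquad J_{k-1}[c]=\sum_{l\ge1}\big(j_{lk}[c]-j_{kl}[c]\big).
$$
With $J_{-1}=0$, the rate equations read
$$
\dot c_k=J_{k-1}[c]-J_k[c],\qquad k\ge0. \tag{1.1}
$$
They conserve the number $\sum_kc_k$ and the mass $M[c]=\sum_kkc_k$. Accordingly, let $\mathcal X$ be the space of sequences with $\|c\|=\sum_{k\ge0}(1+k)|c_k|<\infty$, and set
$$
\mathcal B^\varrho=\Big\{c\in\mathcal X: c\ge0,\ \sum_{k\ge0}c_k=1,\ M[c]\le\varrho\Big\},\qquad
\mathcal P^\varrho=\{c\in\mathcal B^\varrho:M[c]=\varrho\}.
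$$
On $\mathcal B^\varrho$, weak\* convergence $\overset{*}{\rightharpoonup}$ means convergence of every component.

A *solution* is a nonnegative, locally bounded curve $c:[0,\infty)\to\mathcal X$ whose components are continuous and satisfy (1.1) in time-integrated form.

### 1.2. Main result: Convergence to equilibrium

**Assumption 1.1.** The kernel $K:\mathbb N\times\mathbb N_0\to(0,\infty)$ and the ratios $q_k=K(k,0)/K(1,k-1)$ satisfy
$$
\frac{K(k,l-1)}{K(l,k-1)}=\frac{q_k}{q_l}\qquad\text{for }k,l\ge1, \tag{BDA}
$$
$$
\lim_{k\to\infty}q_k=\phi_c\in(0,\infty). \tag{K$_c$}
$$
Moreover, there are a positive nondecreasing sequence $(b_k)_{k\ge1}$ and a constant $C_K$ with
$$
C_K^{-1}b_k\le K(k,0)\quad\text{and}\quad K(k,l-1)\le C_K\,b_k\,l\qquad\text{for }k,l\ge1. \tag{K}
$$

The equilibria are those of [Sch20]. Put $Q_0=1$ and $Q_k=(q_1\cdots q_k)^{-1}$. The series $Z(\phi)=\sum_k\phi^kQ_k$ has radius of convergence $\phi_c$. For $\phi\ge0$ with $Z(\phi)<\infty$, let
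$$
\omega_k(\phi)=Z(\phi)^{-1}\phi^kQ_k .
$$
The mass $M[\omega(\phi)]=\phi Z'(\phi)/Z(\phi)$ is continuous and strictly increasing on $[0,\phi_c)$, because $\phi$ times its derivative is the variance of $\omega(\phi)$. Its limit as $\phi\uparrow\phi_c$ is the critical mass $\varrho_c\in(0,\infty]$.

If $\varrho_c<\infty$, then $(\log Z)'$ is bounded near $\phi_c$, so that $Z(\phi_c)<\infty$. Whenever $Z(\phi_c)<\infty$, monotone convergence gives $M[\omega(\phi_c)]=\varrho_c$. Hence each finite $\varrho\in[0,\varrho_c]$ is the mass of exactly one $\omega(\phi)$, denoted by $\omega^\varrho$.

The free energy is
$$
\mathcal F[c]=\sum_{k\ge0}c_k\log\frac{c_k}{Q_k}.
$$

**Theorem 1.2** (Convergence to equilibrium). *Let Assumption 1.1 hold, let $\varrho\in[0,\infty)$, and let $c$ be any solution of (1.1) with $c(0)\in\mathcal P^\varrho$. As $t\to\infty$, the following holds.*

1. *If $\varrho\le\varrho_c$, then $c(t)\to\omega^\varrho$ strongly in $\mathcal X$ and $\mathcal F[c(t)]\to\mathcal F[\omega^\varrho]$.*
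2. *If $\varrho>\varrho_c$, then $c(t)\overset{*}{\rightharpoonup}\omega^{\varrho_c}$ and $\mathcal F[c(t)]\to\mathcal F[\omega^{\varrho_c}]+(\varrho-\varrho_c)\log\phi_c$.*

**Remark 1.3.** Theorem 1.2 contains [Sch20, Theorem 1.7]. Positivity of $K$, (BDA) and (K$_c$) with $\phi_c<\infty$ are assumed there as well, and (K) is part of the second half of the condition (K$_4$) of that paper. The rest of (K$_4$), including sublinearity, and the regularity conditions (K$_2$) and (K$_3$) are not needed here.

Well-posedness is a separate result [Sch20, Theorem 1.3]. The unique solution it provides stays in $\mathcal P^\varrho$ and is thus a solution in the above sense. Since Theorem 1.2 concerns every solution, its proof uses neither existence nor uniqueness.

**Example 1.4.** For $\gamma\ge0$, the kernel $K(k,l-1)=(k+\gamma)\,l$ satisfies Assumption 1.1 with $b_k=k+\gamma$ and $\phi_c=(1+\gamma)^{-1}$. Here $\phi_c^kQ_k$ is of order $k^{-\gamma}$, so $\varrho_c<\infty$ exactly when $\gamma>2$. Kernels of linear growth such as this one were left open in [Sch20, Section 1.4].

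### 1.3. Earlier work and idea of the proof

The proof in [Sch20] follows the scheme developed for the Becker–Döring equations by Ball, Carr and Penrose [BCP86] and Ball and Carr [BC88]. First, the free energy inequality is obtained from truncated systems. Next, a weak\* semigroup and an invariance principle give convergence to some equilibrium. Finally, uniform estimates on the birth and death rates and a comparison principle for the tails show that a subcritical limit carries all the mass. Esenturk and Velázquez [EV19] independently treated product kernels along similar lines.

The present proof works with the defects
$$
\Delta_k[c]=q_{k+1}c_0c_{k+1}-c_1c_k,\qquad k\ge1,
$$
which vanish at equilibrium. At time $t$, the dissipation controls them for sizes with $k/b_k\lesssim t$, and little mass has had time to reach larger sizes. Hence $\sum_kk|\Delta_k|\to0$ along a sequence of times. If $\omega(\phi)$ is a limit point along this sequence, passing to the limit in $\sum_kk\Delta_k$ gives
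$$
(\phi_c-\phi)\,\big(\varrho-M[\omega(\phi)]\big)=0 .
$$
So either no mass is lost or the limit is critical. Monotonicity of the free energy extends the convergence from this sequence to all times.

Playing dissipation against a slowly growing a priori bound is an idea of Toscani and Villani [TV00], used for coagulation–fragmentation equations by Cañizo [Cañ07]. The closest argument is Scholten's [Sco26], for the two-component Becker–Döring system and with consequences for the one-component system. He matches a lower bound on the dissipation with the time that mass needs to escape, and Proposition 3.2 below rests on the same matching of scales. His lower bound, in the tradition of [JN03, CEL17], comes from a logarithmic Sobolev inequality and a case distinction on the monomer densities. Here the Cauchy–Schwarz inequality and the linear identity (3.6) take their place.

The weak\* continuity in Lemma 2.2 goes back to [BCP86] and is reproved below. The only result used without proof, beyond basic analysis, is Pinsker's inequality.

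### Outline

Section 2 contains the conservation laws and the continuity of the free energy. The free energy inequality is proven in Section 3.1 and the estimate on the defects in Section 3.2. Section 3.3 concludes the proof of Theorem 1.2.

## 2. Basic properties

From now on Assumption 1.1 is in force, and $c(\cdot)$ is a solution with $c(0)\in\mathcal P^\varrho$. The letter $C$ denotes constants that depend only on the data in Assumption 1.1 and on $\varrho$.

By (K$_c$), the sequence $(q_k)$ is bounded above and away from zero. Therefore (BDA) and (K) give
$$
K(l,k-1)\le C\,b_k\,l\qquad\text{and}\qquad b_k\le b_{k+1}\le C\,K(1,k). \tag{2.1}
$$
Since $K(1,k)\le C_Kb_1(k+1)$, it follows that $b_k\le Ck$. Hence
$$
K(k,l-1)\le C\,kl\qquad\text{and}\qquad\sum_{k\ge0}|J_k[c]|\le2\sum_{k,l\ge1}j_{kl}[c]\le C\|c\|^2. \tag{2.2}
$$

**Lemma 2.1** (Weak form and conservation laws). *If $(g_k)_{k\ge0}$ has bounded increments and $0\le s\le t$, then*
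$$
\sum_{k\ge0}g_k\big(c_k(t)-c_k(s)\big)=\int_s^t\sum_{k\ge1}(g_k-g_{k-1})\,J_{k-1}[c(\tau)]\,d\tau. \tag{2.3}
$$
*Moreover, $c(t)\in\mathcal P^\varrho$ for all $t\ge0$.*

*Proof.* By (2.2), the equations (1.1) can be summed over all indices $i\ge k$, which gives
$$
\sum_{i\ge k}\big(c_i(t)-c_i(s)\big)=\int_s^tJ_{k-1}\,d\tau .
$$
For $k=0$ this is the conservation of number. Multiplying by $g_k-g_{k-1}$ and summing over $k\ge1$ yields (2.3). The choice $g_k=k$ gives the conservation of mass, since $\sum_{k,l}(j_{lk}-j_{kl})=0$. ∎

**Lemma 2.2** (Weak\* continuity). *Every sequence in $\mathcal B^\varrho$ has a subsequence with a weak\* limit in $\mathcal B^\varrho$. The functionals $c\mapsto\sum_k\alpha_kc_k$ with $\alpha_k=o(k)$ and*
$$
\mathcal G[c]=\mathcal F[c]-M[c]\log\phi_c
$$
*are bounded and weak\* continuous on $\mathcal B^\varrho$.*

*Proof.* The series $\sum_k\alpha_kc_k$ converges uniformly on $\mathcal B^\varrho$, because $\sum_{k\ge N}|\alpha_k|c_k\le\varrho\sup_{k\ge N}|\alpha_k|/k$. The first claim follows from a diagonal argument, the case $\alpha_k=1$, and Fatou's lemma for the mass. The series
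$$
\mathcal G[c]=\sum_kc_k\log c_k-\sum_kc_k\log(\phi_c^kQ_k)
$$
converge uniformly as well. Indeed, $0\le-x\log x\le\sqrt k\,x+e^{-\sqrt k}$ for $x\in[0,1]$, and $\log(\phi_c^kQ_k)=\sum_{i=1}^k\log(\phi_c/q_i)=o(k)$. ∎

## 3. Convergence to equilibrium

### 3.1. The Lyapunov function

The dissipation is only needed in its square-root form
$$
\mathcal D[c]=\sum_{k,l\ge1}\Big(\sqrt{j_{kl}[c]}-\sqrt{j_{lk}[c]}\Big)^2 .
$$

**Proposition 3.1** (Free energy inequality). *For $0\le s\le t$,*
$$
\mathcal F[c(t)]+\int_s^t\mathcal D[c(\tau)]\,d\tau\le\mathcal F[c(s)]. \tag{3.1}
$$

*Proof.* For $\varepsilon\in(0,1]$, set
$$
\mathcal F_\varepsilon[c]=\sum_{k\ge0}\Big(\int_0^{c_k}\log(x+\varepsilon)\,dx-c_k\log Q_k\Big),\qquad
r_k=q_k\,\frac{c_k+\varepsilon}{c_{k-1}+\varepsilon}.
$$
Apply the chain rule to each integral and sum by parts. This is allowed by (2.2), since $\log(c_k+\varepsilon)$ is bounded. Adding (2.3) with $g_k=-\log Q_k$ gives
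$$
\mathcal F_\varepsilon[c(t)]-\mathcal F_\varepsilon[c(s)]
=\int_s^t\sum_{k\ge1}J_{k-1}\log r_k\,d\tau
=\int_s^t\sum_{k,l\ge1}j_{kl}\log\frac{r_l}{r_k}\,d\tau
\le2\int_s^t\sum_{k,l\ge1}j_{kl}\Big(\sqrt{\frac{r_l}{r_k}}-1\Big)d\tau ,
$$
where the last step is $\log x\le2(\sqrt x-1)$. By (BDA),
$$
j_{kl}\sqrt{\frac{r_l}{r_k}}=\sqrt{K(k,l-1)K(l,k-1)}\;\cdot\;c_k\sqrt{\frac{c_{k-1}+\varepsilon}{c_k+\varepsilon}}\;\cdot\;c_{l-1}\sqrt{\frac{c_l+\varepsilon}{c_{l-1}+\varepsilon}} .
$$
For $x,y\ge0$, the quantity $x\sqrt{(y+\varepsilon)/(x+\varepsilon)}$ is at most $\max\{x,y\}$ and tends to $\sqrt{xy}$ as $\varepsilon\downarrow0$. So the last display tends to $\sqrt{j_{kl}j_{lk}}$. It is dominated by $Ckl(c_k+c_{k-1})(c_l+c_{l-1})$, whose sum over $k,l$ equals $C(1+2\varrho)^2$ at all times.

By dominated convergence, the upper bound therefore tends to
$$
2\int_s^t\sum_{k,l\ge1}\big(\sqrt{j_{kl}j_{lk}}-j_{kl}\big)\,d\tau=-\int_s^t\mathcal D\,d\tau .
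$$
Finally, $\mathcal F_\varepsilon\to\mathcal F-1$ on $\mathcal P^\varrho$ by monotone convergence. ∎

### 3.2. Balance along a sequence of times

**Proposition 3.2.** *There are times $t_n\to\infty$ such that*
$$
\mathcal D[c(t_n)]\to0\qquad\text{and}\qquad\sum_{k\ge1}k\,\big|\Delta_k[c(t_n)]\big|\to0 .
$$

*Proof.* For $T>0$, consider the nondecreasing test function
$$
g_k=\#\{1\le i\le k:\ i>Tb_i\}.
$$
It satisfies, for $k\ge1$,
$$
b_k\,(g_k-g_{k-1})\le\frac kT\qquad\text{and}\qquad0\le k-g_k\le\min\{k,Tb_k\}. \tag{3.2}
$$
The last bound holds because every $i\le k$ that is not counted obeys $i\le Tb_i\le Tb_k$. Also, $g_k=0$ once $T\ge k/b_1$. So $\delta(T)=\sum_kg_kc_k(0)$ tends to zero as $T\to\infty$, by dominated convergence. The weight $k$ is now split into $g_k$ and $k-g_k$.

*Large clusters.* By (2.1), $J_{k-1}\le\sum_lj_{lk}\le Cb_kc_{k-1}$. Thus (2.3) and (3.2) give $\sum_kg_kc_k(t)\le\delta(T)+Ct/T$. Since $|\Delta_k|\le C(c_k+c_{k+1})$ and $g_k\le g_{k+1}$,
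$$
\sum_{k\ge1}g_k\,\big|\Delta_k[c(t)]\big|\le C\Big(\delta(T)+\frac tT\Big). \tag{3.3}
$$

*Small clusters.* Write $\Delta_k=u_k-v_k$ with $u_k=q_{k+1}c_0c_{k+1}$ and $v_k=c_1c_k$. Then $j_{k+1,1}=K(1,k)u_k$ and $j_{1,k+1}=K(1,k)v_k$. Keeping only these terms of $\mathcal D$ and using (2.1) shows that $\sum_kb_k(\sqrt{u_k}-\sqrt{v_k})^2\le C\mathcal D$. By (3.2) and the Cauchy–Schwarz inequality,
$$
\sum_{k\ge1}(k-g_k)|\Delta_k|
\le\Big(\sum_{k\ge1}Tb_k\big(\sqrt{u_k}-\sqrt{v_k}\big)^2\Big)^{1/2}\Big(\sum_{k\ge1}2k\,(u_k+v_k)\Big)^{1/2}
\le C\sqrt{T\mathcal D}. \tag{3.4}
$$

*Choice of times.* By Lemma 2.2, $\mathcal F$ is bounded on $\mathcal P^\varrho$, so (3.1) gives $\int_0^\infty\mathcal D[c(t)]\,dt<\infty$. As $1/t$ is not integrable at infinity, there are $t_n\ge n$ with $t_n\mathcal D[c(t_n)]\le n^{-2}$. Adding (3.3) and (3.4) at $t=t_n$ with $T=nt_n$ yields
$$
\sum_{k\ge1}k\,\big|\Delta_k[c(t_n)]\big|\le C\big(\delta(nt_n)+n^{-1}+n^{-1/2}\big)\to0 .\qquad∎
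$$

### 3.3. Proof of Theorem 1.2

The set $\mathcal P^0$ consists of $\omega^0$ alone, so assume $\varrho>0$. Take $(t_n)$ from Proposition 3.2. By Lemma 2.2, after passing to a subsequence, $c(t_n)\overset{*}{\rightharpoonup}\omega\in\mathcal B^\varrho$. Put $\sigma=M[\omega]\le\varrho$.

**Step 1: The limit point is an equilibrium.** Each term of $\mathcal D[c(t_n)]$ tends to zero, so $j_{kl}[\omega]=j_{lk}[\omega]$. By (BDA), this means
$$
q_k\,\omega_k\,\omega_{l-1}=q_l\,\omega_l\,\omega_{k-1}\qquad\text{for }k,l\ge1 .
$$
Choose $l$ with $\omega_{l-1}>0$ and set $\phi=q_l\omega_l/\omega_{l-1}$. Then $q_k\omega_k=\phi\,\omega_{k-1}$ for all $k\ge1$, that is, $\omega_k=\omega_0\phi^kQ_k$. Since $\sum_k\omega_k=1$, it follows that $\omega_0>0$, $Z(\phi)<\infty$, $\phi\le\phi_c$ and $\omega=\omega(\phi)$. Because $q_1=1$, also
$$
\omega_1=\phi\,\omega_0\qquad\text{and}\qquad\Delta_k[\omega]=0\quad\text{for all }k\ge1. \tag{3.5}
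$$

**Step 2: Selection of the equilibrium.** Let $\alpha_k=(k-1)q_k-k\phi_c$, which is $o(k)$ by (K$_c$). A shift of the index gives, for every $c\in\mathcal B^\varrho$,
$$
\sum_{k\ge1}k\,\Delta_k[c]=(\phi_cc_0-c_1)\,M[c]+c_0\sum_{k\ge1}\alpha_kc_k . \tag{3.6}
$$
Evaluate (3.6) at $c(t_n)$ and let $n\to\infty$, using Proposition 3.2 and Lemma 2.2. Evaluate it also at $\omega$. In view of (3.5), the two results are
$$
0=\omega_0(\phi_c-\phi)\,\varrho+\omega_0\sum_{k\ge1}\alpha_k\omega_k
\qquad\text{and}\qquad
0=\omega_0(\phi_c-\phi)\,\sigma+\omega_0\sum_{k\ge1}\alpha_k\omega_k .
$$
Subtracting them gives
$$
(\phi_c-\phi)(\varrho-\sigma)=0. \tag{3.7}
$$
If $\phi<\phi_c$, then $\varrho=\sigma<\varrho_c$. If $\phi=\phi_c$, then $\varrho_c=\sigma\le\varrho$. In both cases $\sigma=\min\{\varrho,\varrho_c\}$ and $\omega=\omega^\sigma$. In particular $\sigma>0$, and so $\phi>0$.

**Step 3: Convergence for all times.** The function $\mathcal G[c(t)]=\mathcal F[c(t)]-\varrho\log\phi_c$ is nonincreasing by (3.1). By Lemma 2.2, it tends to $\mathcal G[\omega]$ along $(t_n)$, and hence as $t\to\infty$. This says
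$$
\lim_{t\to\infty}\mathcal F[c(t)]=\mathcal F[\omega]+(\varrho-\sigma)\log\phi_c ,
$$
which is the claim on the free energy in both cases. Since $\mathcal F[\omega]=\sigma\log\phi-\log Z(\phi)$, the relative entropy satisfies
$$
\sum_{k\ge0}c_k(t)\log\frac{c_k(t)}{\omega_k}
=\mathcal F[c(t)]-\mathcal F[\omega]-(\varrho-\sigma)\log\phi
\;\longrightarrow\;(\varrho-\sigma)\log\frac{\phi_c}{\phi}=0 ,
$$
where the last equality is (3.7).

Pinsker's inequality [Tsy09, Lemma 2.5] states that $\big(\sum_k|p_k-p'_k|\big)^2\le2\sum_kp_k\log(p_k/p'_k)$ for probability distributions $p,p'$ on $\mathbb N_0$. It gives $c(t)\overset{*}{\rightharpoonup}\omega$, which completes the proof of (2).

If $\varrho\le\varrho_c$, then $\|c(t)\|=\|\omega\|=1+\varrho$. Therefore
$$
\|c(t)-\omega\|=2\sum_{k\ge0}(1+k)\big(\omega_k-c_k(t)\big)_+\to0
$$
by dominated convergence, which proves (1). ∎
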